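# Two-dimensional Euler flows with arbitrary inflow and outflow: uniqueness, stability, and sharpness of the Osgood condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the 2D Euler equations in a bounded domain with prescribed normal velocity $g$ and prescribed entering vorticity. Uniqueness for bounded vorticity was known in a rectangle with lateral inlet and outlet, and in smooth domains when $g$ has one sign on each boundary component. We remove all sign conditions. The problem is globally well posed for every $g\in L^1_t\mathrm{Lip}_x$ of zero mean and for vorticity data in Yudovich's classes, and the velocity is stable with respect to all data, including $g$. We also construct a normal velocity $g$, lying in $L^1_tC^\alpha_x$ for every $\alpha<1$, for which two solutions with bounded vorticity have the same data. This example shows that the Osgood condition in our stability theorem is sharp.

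## 1. Introduction

Let $\Omega\subset\mathbb R^2$ be a bounded Lipschitz domain with outer normal $n$. Its boundary $\Gamma$ has components $\Gamma_0,\dots,\Gamma_m$, with $\Gamma_0$ the outer one. Write $\Sigma=(0,T)\times\Gamma$ and $x^\perp=(-x_2,x_1)$. Yudovich's through-flow problem is

$$
\begin{gathered}
\partial_t\omega+u\cdot\nabla\omega=0,\qquad \operatorname{div}u=0,\qquad \operatorname{curl}u=\omega,\qquad \omega(0)=\omega_0,\\
u\cdot n=g\ \text{ on }\Sigma,\qquad \omega=\omega_{\rm in}\ \text{ on }\{g<0\},\\
\int_{\Gamma_j}u\cdot n^\perp=\mathcal C_j(t):=\mathcal C_{j,0}-\int_0^t\!\!\int_{\Gamma_j}\omega g\qquad(1\le j\le m).
\end{gathered}\tag{1}
$$

### Known results

For $g=0$, Yudovich proved uniqueness for bounded vorticity [Y63] and for slowly growing $L^p$ norms [Y95]. For (1) he proved existence and uniqueness of classical solutions [Y64]. See [KOX] for recent work on smooth solutions, and [BS] and its references for existence of weak solutions.

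To our knowledge, the best uniqueness results for (1) with bounded vorticity are the following.

- Weigant and Papin [WP] treat a rectangle with lateral inlet and outlet.
- Noisette and Sueur [NS] treat $C^2$ domains and $g\in L^\infty_tC^{1,\alpha}_x$, assuming that $g=0$ on $\Gamma_0$ and that $g$ has one sign on each other component. For fixed $g$, they bound the $L^2$ difference of the velocities in terms of the $L^\infty$ difference of the vorticity data and the difference of the initial circulations.

In [NS, §3.1], transitions between inflow and outflow on one component and stability with respect to $g$ are left open. In particular, these results allow no nonzero flow through a disc. The authors also remark that, under their sign condition, their argument can be adapted to the classes of [Y95].

### Weak solutions

Let $g_\pm=\max(\pm g,0)$. We write $L^p(g_-)$ and $L^p(|g|)$ for the weighted Lebesgue spaces on $\Sigma$, and $\|\cdot\|_p$ for the norm of $L^p(\Omega)$.

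Let $u\in L^1(0,T;H^1(\Omega))$ be divergence free, with $g=u\cdot n$. A pair $(\theta,\theta_\Gamma)\in C_w([0,T];L^2(\Omega))\times L^1(|g|)$ is *transported by $u$* if

$$
\Big[\int_\Omega\theta\phi\Big]_a^b=\int_a^b\!\!\int_\Omega\theta\,(\partial_t\phi+u\cdot\nabla\phi)-\int_a^b\!\!\int_\Gamma\theta_\Gamma\,\phi\, g\tag{2}
$$

for all $0\le a<b\le T$ and all Lipschitz $\phi$ on $[a,b]\times\overline\Omega$. Its *entering value* is the restriction of $\theta_\Gamma$ to $\{g<0\}$.

A *weak solution* of (1) is such a field $u$, together with a pair $(\omega,\omega_\Gamma)$ transported by $u$ with data $\omega_0,\omega_{\rm in}$, such that the curl and circulation conditions hold for a.e. $t$. In the formula for $\mathcal C_j$, $\omega$ means $\omega_\Gamma$. This class contains the solutions of [NS].

### Results

Throughout, $\Theta:[2,\infty)\to[1,\infty)$ is nondecreasing. The *Osgood condition* is

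$$\int_2^\infty\frac{dp}{p\,\Theta(p)}=\infty.\tag{3}$$

Bounded data correspond to constant $\Theta$. We will use the velocity bound

$$\|u(t)\|_{W^{1,p}(\Omega)}\le \ell(t)\,p\,\Theta(p)\quad\text{for all }p\ge2,\qquad\text{where }1\le\ell\in L^1(0,T).\tag{4}$$

The norm $\|\cdot\|_{\rm Lip}$ includes the supremum norm. On a rectangle it is taken side by side, with no condition at the corners.

**Theorem A (well-posedness).** *Let $\Omega$ be a bounded $C^2$ domain or a rectangle. Suppose that $\int_\Gamma g(t)=0$ for a.e. $t$ and $\int_0^T\|g(t)\|_{\rm Lip}\,dt<\infty$. Let $\Theta$ satisfy (3), let $\mathcal C_0\in\mathbb R^m$, and assume*
$$\|\omega_0\|_p\le\Theta(p),\qquad\|\omega_{\rm in}\|_{L^p(g_-)}\le\Theta(p)\qquad(p\ge2).$$
*Then (1) has exactly one weak solution. It satisfies (4) with $\ell=C(1+\|g(t)\|_{\rm Lip})$.*

Nothing is assumed about the sets $\{g<0\}$, $\{g=0\}$ and $\{g>0\}$, or about their motion in time.

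Let $V[g]$ be the gradient of a harmonic function with Neumann datum $g$. A tilde denotes a difference, as in $\tilde u=u^1-u^2$.

**Theorem B (stability).** *Let $\Omega$ be a bounded Lipschitz domain satisfying a uniform exterior disc condition. Let $2<q<\infty$ and let $\Theta$ satisfy (3). Consider two weak solutions with data $(\omega_0^i,\mathcal C_0^i,g^i,\omega^i_{\rm in})$, the entering values being given as functions on $\Sigma$. Assume that $u^1$ satisfies (4) and that*
$$\|\omega_0^1\|_p,\ \ \|\omega^1_{\rm in}\|_{L^p(g^1_-)},\ \ \|\omega^1_{\rm in}\|_{L^p(g^2_-)}\ \le\ \Theta(p)\qquad(p\ge2).$$
*Put $w=\tilde u-V[\tilde g]$ and*
$$\varepsilon=\|\tilde\omega_0\|_q+|\tilde{\mathcal C}_0|+\|\tilde\omega_{\rm in}\|_{L^q(g^2_-)}+\int_0^T\|V[\tilde g(t)]\|_\infty\,dt .$$

*(a) For every $\eta>0$ there is $\varepsilon_0>0$ such that $\varepsilon\le\varepsilon_0$ implies $\|w\|_{L^\infty((0,T)\times\Omega)}\le\eta$. In particular, the solutions coincide if their data do.*

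*(b) If $\Theta$ is constant and $\varepsilon>0$ is small, then for a.e. $t$*
$$\|w(t)\|_\infty\le C\,\varepsilon^{\exp(-C\int_0^t\ell)}\log(1/\varepsilon).$$

*The constants depend only on $\Omega,q,\Theta,\|\ell\|_{L^1}$, and on $\eta$ in (a).*

The second solution is not assumed to satisfy (4). In the domains of Theorem A we have $\|V[g]\|_\infty\le C\|g\|_{\rm Lip}$, by (16) below.

**Theorem C (sharpness).** *Let $\Omega$ be a smooth bounded convex domain whose boundary contains a segment. There are $T>0$, $g$ and $\omega_{\rm in}$ for which (1), with $\omega_0=0$, has two distinct weak solutions with $0\le\omega,\omega_\Gamma\le1$. Moreover:*

*(a) $g\in L^1(0,T;C^\alpha(\Gamma))$ for every $\alpha<1$, and $\int_\Sigma|g|\le1$;*

*(b) for every $\Theta$ that violates (3), both velocities satisfy (4) with some $\ell\in L^1$.*

Thus Lipschitz regularity in Theorem A cannot be replaced by Hölder regularity of any lower order, and Theorem B holds for a given $\Theta$ if and only if (3) does. The roughness in the example comes from $g$. We do not claim that the growth condition on the vorticity is optimal when $g$ is smooth.

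### Method

The energy method of [WP, NS] must control the kinetic energy entering through the boundary. We instead estimate $\tilde\omega$ in $W^{-1,\infty}$ by duality. The test functions then lie in $W^{1,1}$, where an arbitrarily sharp cutoff has bounded cost. This lets us cut off all trajectories that leave $\Omega$, including those that barely cross the boundary. The norm is related to the distance $W_\infty$ used by Hauray [Ha] in the absence of boundaries.

For Theorem C we use fast potential flows, as in control theory [Co, GH], to realize a Hénon horseshoe [DN]. It amplifies a discrepancy through infinitely many scales. Cascades with different mechanisms give nonuniqueness for *unbounded* vorticity in the plane in [Ch, HQSZ].

## 2. The linear transport problem

The following lemma belongs to Boyer's theory [Bo]. We include a proof for our class of solutions.

**Lemma 1.** *Let $u\in L^1(0,T;H^1(\Omega))$ be divergence free and let $2\le p<\infty$. For $\theta_0\in L^p(\Omega)$ and $\theta_{\rm in}\in L^p(g_-)$, exactly one pair is transported by $u$ with these data. It satisfies*
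$$\|\theta(t)\|_p^p+\int_0^t\!\!\int_\Gamma|\theta_\Gamma|^pg_+\le\|\theta_0\|_p^p+\int_0^t\!\!\int_\Gamma|\theta_{\rm in}|^pg_- .\tag{5}$$
*If the data take values in a compact interval, so do $\theta$ and $\theta_\Gamma$.*

*Proof. Existence for bounded data.* After the time change $t\mapsto\int_0^t(1+\|u\|_{H^1})$, we may assume $u\in L^\infty_tH^1$. For $\nu>0$, solve
$$\langle\partial_t\theta^\nu,\varphi\rangle+\int_\Omega(\nu\nabla\theta^\nu-\theta^\nu u)\cdot\nabla\varphi+\int_\Gamma\theta^\nu\varphi g_+=\int_\Gamma\theta_{\rm in}\varphi g_-\qquad(\varphi\in H^1(\Omega))$$
with $\theta^\nu(0)=\theta_0$. Lions' theorem applies, because the bilinear form is bounded on $H^1$ and equals $\nu\|\nabla\varphi\|_2^2+\frac12\int_\Gamma\varphi^2|g|$ on the diagonal. The energy estimate bounds $\sqrt\nu\,\nabla\theta^\nu$ in $L^2_{t,x}$.

Let $\beta\in C^2$ be convex with $\beta''$ bounded. Test with $\beta'(\theta^\nu)$ and use $\beta(s)+\beta'(s)(\theta_{\rm in}-s)\le\beta(\theta_{\rm in})$. This gives
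$$\frac d{dt}\int_\Omega\beta(\theta^\nu)+\int_\Gamma\beta(\theta^\nu)g_+\le\int_\Gamma\beta(\theta_{\rm in})g_- .$$
The maximum principle and (5) follow for $\theta^\nu$. As $\nu\to0$, a subsequence converges in $C_w([0,T];L^2)$ and the traces converge weakly-$*$. The limit is a solution with the same bounds.

*Uniqueness.* Let $(\theta,\theta_\Gamma)$ and $(\phi,\phi_\Gamma)$ be transported by $u$ on $[0,t]$, the second pair being bounded. We claim that
$$\Big[\int_\Omega\theta\phi\Big]_0^t=-\int_0^t\!\!\int_\Gamma\theta_\Gamma\phi_\Gamma g.\tag{6}$$

Since $\Omega$ is Lipschitz, there are a finite smooth partition of unity $(\zeta_j)$ on $\overline\Omega$ and off-centre mollifiers $\eta^j_\sigma$ with the following property. For small $\sigma$ and $x\in\overline\Omega\cap\operatorname{supp}\zeta_j$, the function $\eta^j_\sigma(x-\cdot)$ is supported in $\Omega$. Put $\phi_\sigma=\sum_j\zeta_j\,(\eta^j_\sigma*\phi)$.

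These functions are uniformly bounded and converge to $\phi$ in $L^2$ at each time. They belong to $W^{1,1}(0,t;C^1(\overline\Omega))$, so they are admissible in (2) by approximation in time. The commutator lemma [DL, Lemma II.1], for an $H^1$ field and a bounded function, together with $\sum_j\nabla\zeta_j=0$, gives
$$\partial_t\phi_\sigma+u\cdot\nabla\phi_\sigma\to0\quad\text{in }L^1(0,t;L^2(\Omega)).$$
Multiply by a Lipschitz function $\psi$, integrate by parts, and compare with (2) for $\phi$. We obtain $\int_0^t\!\int_\Gamma\phi_\sigma\psi g\to\int_0^t\!\int_\Gamma\phi_\Gamma\psi g$. By density this holds for every $\psi\in L^1(|g|)$, in particular for $\psi=\theta_\Gamma$. Testing the equation for $\theta$ with $\phi_\sigma$ now proves (6).

Suppose $\theta$ has zero data. By the existence part with time reversed, we can choose $\phi(t)$ to be any bounded function, with $\phi_\Gamma=0$ on $\{g>0\}$. Then (6) gives $\theta(t)=0$, and (2) gives $\theta_\Gamma g=0$.

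Existence and (5) for $L^p$ data follow by linearity and density. ∎

## 3. A comparison estimate in $W^{-1,\infty}$

In this section constants depend only on the Lipschitz domain $\Omega$. For $f\in L^2(\Omega)$ put
$$\|f\|_*=\sup\Big\{\int_\Omega f\varphi:\ \varphi\in C_c^\infty(\Omega),\ \|\nabla\varphi\|_1\le1\Big\}.$$
By density one may use all $\varphi\in H^1_0(\Omega)$. Sobolev's inequality gives $\|f\|_*\le C\|f\|_2$.

Let $\rho$ be the signed distance to $\Gamma$, positive in $\Omega$. There are $r_0>0$, $\kappa\in(0,1]$, finitely many discs $B(z_j,r_0)$ covering $\Gamma$, and unit vectors $\mathbf e_j$ such that
$$\rho(x+h\mathbf e_j)\ge\rho(x)+\kappa h\qquad\text{if }h\ge0\text{ and }x,\ x+h\mathbf e_j\in B(z_j,3r_0).\tag{7}$$
Indeed, $\Omega$ is locally the epigraph of an $L$-Lipschitz function in some direction $\mathbf e_j$. With $\kappa=(1+L^2)^{-1/2}$, this epigraph is stable under addition of $B(h\mathbf e_j,\kappa h)$, and its complement is stable under addition of $B(-h\mathbf e_j,\kappa h)$.

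Let $N=\bigcup_jB(z_j,2r_0)$. Suppose a continuous function $F$ satisfies $F(x+h\mathbf e_j)\ge F(x)+\kappa h/2$ within each $B(z_j,2r_0)$. Then, for every interval $J$ of length $1/k$ and every $\Phi\in W^{1,1}(\mathbb R^2)$,
$$k\int_{N\cap\{F\in J\}}|\Phi|\le C\|\nabla\Phi\|_{L^1(\mathbb R^2)}.\tag{8}$$
To see this, note that a line parallel to $\mathbf e_j$ meets $B(z_j,2r_0)\cap\{F\in J\}$ in length at most $2/(\kappa k)$. On almost every such line, $|\Phi|$ is bounded by the integral of $|\nabla\Phi|$ over the line.

If $\phi$ is Lipschitz on $\overline\Omega$, then $\phi\min(1,k\rho)\in H^1_0$ tends to $\phi$ in $L^2$ as $k\to\infty$. Apply (8) to $F=\rho$ and to an extension of $\phi$. This gives
$$\Big|\int_\Omega f\phi\Big|\le C\|f\|_*\|\phi\|_{W^{1,1}(\Omega)},\tag{9}$$
with no boundary condition on $\phi$.

Fix $c_0\in(0,r_0]$ with $e^{c_0}-1\le\kappa/2$. The next lemma is the key step.

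**Lemma 2.** *Let $v\in C([a,b];C^1_b(\mathbb R^2))$ be a vector field with $\int_a^b\|v\|_{C^1}\le c_0$, and let $\varphi\in C_c^\infty(\Omega)$. There are Lipschitz functions $\phi_k$ on $[a,b]\times\overline\Omega$ such that:*

1. *$\partial_t\phi_k+v\cdot\nabla\phi_k=0$ a.e., $\phi_k(b)=\varphi$, and $|\phi_k|\le\|\varphi\|_\infty$;*
2. *$\|\phi_k(t)\|_{W^{1,1}(\Omega)}+\|\phi_k(t)\|_{L^1(\Gamma)}\le C\|\nabla\varphi\|_1$ for all $t$ and $k$;*
3. *$\phi_k\to0$ a.e. on the part of $(a,b)\times\Gamma$ where $v\cdot n>0$.*

*Proof.* Let $X(s;t,x)$ be the flow of $v$, with $X(t;t,x)=x$. Then $|X-x|\le c_0$ and $|D_xX-I|\le\kappa/2$. Define the Lipschitz functions
$$F(t,x)=\min_{t\le s\le b}\rho(X(s;t,x)),\qquad\Phi(t,x)=\varphi(X(b;t,x)),$$
$$\phi_k=\Phi\,\big(1+k\min(F,0)\big)_+ .$$

While a trajectory stays in $\Omega$, both $\Phi$ and $\min(F,0)$ are constant along it. Also $F(b,\cdot)=\rho\ge0$ on $\overline\Omega$. This proves 1.

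Let $t<b$, let $x\in\Gamma$ be a point where $\Gamma$ is differentiable, and suppose $v(t,x)\cdot n>0$. The trajectory leaves $\overline\Omega$ immediately, so $F(t,x)<0$. This proves 3.

For 2, let $x,\ x+h\mathbf e_j\in B(z_j,2r_0)$ with $h\ge0$. We have
$$|X(s;t,x+h\mathbf e_j)-X(s;t,x)-h\mathbf e_j|\le\kappa h/2 .$$
Use (7) and the fact that $\rho$ is 1-Lipschitz, and take the minimum over $s$. This gives
$$F(t,x+h\mathbf e_j)\ge F(t,x)+\kappa h/2 .$$
Moreover $|\nabla F|\le2$ and $\Omega\cap\{F<0\}\subset N$. Hence, by (8),
$$\|\nabla\phi_k(t)\|_1\le\|\nabla\Phi(t)\|_1+2k\int_{N\cap\{-1/k<F<0\}}|\Phi|\le C\|\nabla\Phi(t)\|_{L^1(\mathbb R^2)}\le C\|\nabla\varphi\|_1 .$$
Finally, $\|\phi_k(t)\|_1\le C\|\varphi\|_1\le C\|\nabla\varphi\|_1$, and the trace is bounded from $W^{1,1}(\Omega)$ to $L^1(\Gamma)$. ∎

**Proposition 3.** *For $i=1,2$, let $(\theta^i,\theta^i_\Gamma)$ be transported by $u^i$ and bounded by $M$. Suppose both entering values are restrictions of one function on $\Sigma$ that is bounded by $M$. If $v\in L^1(a,b;C_b^1(\mathbb R^2))$ and $\int_a^b\|v\|_{C^1}\le c_0$, then*
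$$\|\tilde\theta(b)\|_*\le C\|\tilde\theta(a)\|_*+CM\int_a^b\big(\|u^1-v\|_\infty+\|u^2-v\|_\infty\big)\,dt.\tag{10}$$

*Proof.* By mollification in time we may assume that $v$ is continuous in time. Call the integrand in (10) $\mathcal E(t)$; we may assume it is integrable. Test both equations with $\phi_k$ and subtract:
$$
\begin{aligned}
\int_\Omega\tilde\theta(b)\varphi={}&\int_\Omega\tilde\theta(a)\phi_k(a)+\int_a^b\!\!\int_\Omega\big(\theta^1(u^1-v)-\theta^2(u^2-v)\big)\cdot\nabla\phi_k\\
&-\int_a^b\!\!\int_\Gamma(\theta^1_\Gamma g^1-\theta^2_\Gamma g^2)\phi_k .
\end{aligned}
$$
The first two terms are controlled by (9) and Lemma 2. Since the entering values agree,
$$|\theta^1_\Gamma g^1-\theta^2_\Gamma g^2|\le M\big(g^1_++g^2_++|g^1-g^2|\big)\le2M(v\cdot n)_++2M\mathcal E(t).$$
The contribution of $(v\cdot n)_+$ tends to zero as $k\to\infty$, by dominated convergence. The contribution of $\mathcal E$ is at most $CM\|\nabla\varphi\|_1\int_a^b\mathcal E$. ∎

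## 4. Recovering the velocity

Assume now that $\Omega$ also has an exterior disc of radius $R$ at every boundary point. Let $G\ge0$ be its Dirichlet Green function. The following bounds are classical in nature; compare [GW].

**Lemma 4.** *We have*
$$|\nabla_xG(x,y)|\le C\min\Big(\frac1{|x-y|},\frac{\rho(y)}{|x-y|^2}\Big),\qquad|\nabla_y\nabla_xG(x,y)|\le\frac C{|x-y|^2}.\tag{11}$$
*The harmonic functions $h_j$ with $h_j=\delta_{jk}$ on $\Gamma_k$ have bounded gradients.*

*Proof.* We first show the following.

$(*)$ Let $x\in\Omega$ and $r\le\operatorname{diam}\Omega$. If $h$ is harmonic in $\Omega\cap B(x,r)$, is bounded there by $A$, and vanishes continuously on $\Gamma\cap B(x,r)$, then $|\nabla h(x)|\le CA/r$.

Put $s=\min(R,r/4)$. If $\rho(x)\ge s/2$, use the interior gradient estimate. Otherwise take an exterior disc $B(z,s)$ touching $\Gamma$ at a point nearest to $x$. The maximum principle gives $|h(y)|\le A\log_2(|y-z|/s)$ on $\Omega\cap B(z,2s)$. Thus $|h|\le CA\rho(x)/s$ on $B(x,\rho(x))$, and the interior estimate on this disc proves $(*)$. The claim about $h_j$ follows.

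Next take an exterior disc $B(z,R)$ touching $\Gamma$ at a point nearest to $y$. Let $y^*$ be the inversion of $y$ in its boundary, so that $|y-y^*|\le2\rho(y)$. Comparison with the Green function of the exterior of this disc gives
$$G(x,y)\le\frac1{2\pi}\log\frac{|x-y^*|\,|y-z|}{R\,|x-y|}\le\frac{C\rho(y)}{|x-y|}.$$
By $(*)$ with $r=|x-y|/2$, we get $|\nabla_xG|\le C\rho(y)/|x-y|^2$. This is at most $C/|x-y|$ when $|x-y|\ge\rho(y)/2$. For smaller $|x-y|$, apply the maximum principle to $\nabla_x(G+\frac1{2\pi}\log|x-y|)$ on $B(y,\rho(y)/2)$. Finally, apply $(*)$ to $y\mapsto\nabla_xG(x,y)$. ∎

Fix smooth functions $\chi_1,\dots,\chi_m$ with $\chi_j=1$ near $\Gamma_j$ and $\chi_j=0$ near the other components. Put $Q_j(w)=\int_\Omega w\cdot\nabla^\perp\chi_j$. These functionals vanish on gradients.

**Lemma 5.** *Let $w\in L^2(\Omega)$ satisfy $\operatorname{div}w=0$, $w\cdot n=0$ and $\operatorname{curl}w=f\in L^q$, with $2<q<\infty$. For $0<\delta\le1/e$,*
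$$\|w\|_\infty\le C\big(\|f\|_*\log(1/\delta)+\delta\|f\|_q+|Q(w)|\big).\tag{12}$$

*Proof.* The extension of $w$ by zero is divergence free. Hence $w=\nabla^\perp(\psi+\sum_{j\ge1} a_jh_j)$ with constants $a_j$ and $\psi(x)=-\int G(x,y)f(y)\,dy$.

Let $\sigma=\delta^{q/(q-2)}$. Split the integral for $\nabla\psi(x)$ with a standard cutoff equal to $1$ on $B(x,\sigma)$ and supported in $B(x,2\sigma)$. The near part is at most $C\sigma^{1-2/q}\|f\|_q=C\delta\|f\|_q$. By (11), the kernel of the far part lies in $H^1_0(\Omega)$ as a function of $y$, and its gradient has $L^1$ norm at most $C\log(1/\delta)$. So $\|\nabla\psi\|_\infty$ is bounded by the first two terms of (12).

Since $\chi_k-h_k\in H^1_0$,
$$Q_k(w)=\int_\Omega\nabla\psi\cdot\nabla\chi_k+\sum_ja_j\int_\Omega\nabla h_j\cdot\nabla h_k .$$
This Gram matrix is invertible, so $|a|\le C(|Q(w)|+\|\nabla\psi\|_\infty)$. ∎

## 5. Proof of Theorem B

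Constants now depend only on $\Omega$, $q$ and $\Theta$. We may assume $\varepsilon\le1$. Then Lemma 1 gives $\|\omega^i(t)\|_q\le C$ for $i=1,2$.

**Step 1: the distance.** Put $Q^i_j(t)=\mathcal C^i_j(t)-\int_\Omega\omega^i(t)\chi_j$. By Stokes' formula, $Q_j^i(t)=Q_j(u^i(t))$ for a.e. $t$, so $\tilde Q(t)=Q(w(t))$. Define the bounded function
$$D(t)=\|\tilde\omega(t)\|_*+|\tilde Q(t)|.$$
We have $D(0)\le C_0\varepsilon$ for some $C_0\ge1$.

Take $\phi=\chi_j$ in (2). The boundary term cancels against the one in $\mathcal C^i_j$, and so
$$\tilde Q_j'=-\int_\Omega(\tilde\omega\,u^1+\omega^2\tilde u)\cdot\nabla\chi_j .$$
As $u^1\cdot\nabla\chi_j\in H^1_0$, it follows that
$$|\tilde Q'|\le C\ell D+C\|\tilde u\|_\infty.\tag{13}$$

Write $\delta(p)=e^{-p/(2q)}$. Call $p\ge2q$ *admissible* if $\Theta(p)\varepsilon\le\delta(p)$. If $p_0$ is admissible, so is every $p\in[2q,p_0]$. Fix an admissible $p$ and let $\delta=\delta(p)$. Lemma 5 gives, for a.e. $t$,
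$$\|w\|_\infty\le C(pD+\delta),\qquad\|\tilde u\|_\infty\le\|V[\tilde g]\|_\infty+C(pD+\delta).\tag{14}$$

**Step 2: truncation and smoothing.** Let $M=e\,\Theta(p)$, and let $T_M$ be truncation to $[-M,M]$. Suppose that $\|f\|_{L^s}\le\Theta(s)$ for all $s\ge2$ on some measure space. Then $\{|f|>M\}$ has measure at most $e^{-p}$, and Hölder's inequality gives $\|f-T_Mf\|_{L^q}\le\Theta(2q)\delta$.

Let $\theta^i$ be transported by $u^i$ on $[0,T]$ with data $T_M\omega_0^1$ and $T_M\omega^1_{\rm in}$. By Lemma 1, these solutions and their boundary values are bounded by $M$, and
$$\|\omega^i(t)-\theta^i(t)\|_*\le C\|\omega^i(t)-\theta^i(t)\|_q\le C(\delta+\varepsilon)\le C\delta .$$

Extend $u^1$ to $\mathbb R^2$ by an operator that is bounded on all the spaces $W^{1,s}$, uniformly in $s$. Let $v$ be the spatial mollification of this extension at scale $\delta^2$. Since $\delta^{-4/p}=e^{2/q}$ and $W^{1,4}\subset C^{1/2}$, (4) gives
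$$\|v\|_{C^1}\le C\delta^{-4/p}\|u^1\|_{W^{1,p}}\le C\ell\,p\,\Theta(p),\qquad\|u^1-v\|_\infty\le C\ell\delta .$$

**Step 3: one time step.** Let $I=[a,b]$ satisfy $p\,\Theta(p)\int_I\ell\le c_1$, where $c_1\le1$ is a small constant. Then $\int_I\|v\|_{C^1}\le c_0$.

Apply Proposition 3 to $\theta^1,\theta^2$ on $[a,t]$ for $t\in I$, and add the integral of (13). With $D_I=\sup_ID$, we get
$$D_I\le C(D(a)+\delta)+C\Theta(p)\int_I\big(\ell\delta+\ell D_I+\|\tilde u\|_\infty\big)\,dt.$$
By (14), $\ell\ge1$ and admissibility, the last term is at most $C\delta+Cc_1D_I$. Fix $c_1$ small enough to absorb $Cc_1D_I$. Then $D_I\le C_1(D(a)+\delta)$ for some $C_1\ge1$. With $d=2q\log(2C_1)$, we conclude that
$$D(a)\le C_0\,\delta(p)\quad\Longrightarrow\quad D_I\le C_0\,\delta(p-d).\tag{15}$$

**Step 4: iteration.** Let $p_0$ be admissible and let $2q+d\le p\le p_0$. Put $p_k=p_0-kd$, and let $K$ be the first index with $p_K\le p$. Then $p_K>p-d\ge2q$.

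Starting from $D(0)\le C_0\delta(p_0)$, apply (15) with $p_0,\dots,p_K$ on consecutive intervals of maximal length, stopping if we reach $T$. Since $s\Theta(s)$ is increasing,
$$\sum_{k=0}^K\frac{c_1}{p_k\Theta(p_k)}\ge\frac{c_1}d\int_p^{p_0}\frac{ds}{s\Theta(s)} .$$
Therefore $D(t)\le C_0\delta(p-2d)$ whenever
$$\int_0^t\ell\le\frac{c_1}d\int_p^{p_0}\frac{ds}{s\Theta(s)}.$$
For almost all such $t$, (14) gives $\|w(t)\|_\infty\le Cp\,e^{-p/(2q)}$.

To prove (a), choose $p$ so that this bound is at most $\eta$. By (3), we can choose $p_0$ so that the condition on $t$ holds at $t=T$. Then take $\varepsilon_0=\delta(p_0)/\Theta(p_0)$. If the data agree, we obtain $u^1=u^2$, and the boundary vorticities agree by Lemma 1.

To prove (b), take
$$p_0=2q\log\frac1{\Theta\varepsilon},\qquad p=p_0\exp\Big(-\frac{d\,\Theta}{c_1}\int_0^t\ell\Big).$$
For small $\varepsilon$ we have $p\ge2q+d$, and the estimate follows. ∎

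## 6. Proof of Theorem A

Let $U[\omega,g,\mathcal C]$ be the divergence-free field with curl $\omega$, normal trace $g$ and circulations $\mathcal C$. It is unique by Lemma 5. We claim that it exists and that, for $p\ge2$,
$$\|U[\omega,g,\mathcal C]\|_{W^{1,p}}\le Cp\big(\|\omega\|_p+\|g\|_{\rm Lip}+|\mathcal C|\big).\tag{16}$$

For $g=0$ in a $C^2$ domain, this is Yudovich's elliptic estimate; see [Y63] and [NS, Proposition 2.1]. For $g=0$ in a rectangle, it follows by odd reflection from the periodic Calderón–Zygmund inequality. For general $g$, it suffices to subtract a divergence-free field with normal trace $g$ and Lipschitz norm at most $C\|g\|_{\rm Lip}$. We construct one as follows.

- In a $C^2$ domain, first remove the flux through each $\Gamma_j$ by placing point sources in the holes. The remaining datum has a $C^{1,1}$ primitive on $\Gamma$. Extend it to $C^{1,1}(\overline\Omega)$ in local charts and take $\nabla^\perp$.
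- In a rectangle, which we rescale to $(0,1)^2$, the primitive $\gamma$ is continuous and is $C^{1,1}$ on each side. Extend it by $(1-y)\gamma(x,0)+y\gamma(x,1)+(1-x)\gamma(0,y)+x\gamma(1,y)$ minus the bilinear interpolant of its corner values.

For existence we use a delay $h>0$. Set $(\omega^h,\mathcal C^h)=(\omega_0,\mathcal C_0)$ for $t\le0$. On successive intervals of length $h$, let
$$u^h(t)=U[\omega^h(t-h),g(t),\mathcal C^h(t-h)].$$
Transport $\omega^h$ by $u^h$ with entering value $\omega_{\rm in}$, and define $\mathcal C^h$ by the formula in (1).

By (5), $\|\omega^h(t)\|_p$ and $\|\omega^h_\Gamma\|_{L^p(|g|)}$ are at most $C\Theta(p)$. Since $g\in L^1(\Sigma)$, the functions $\mathcal C^h$ are bounded and equicontinuous. By (16), $u^h$ satisfies (4) with $\ell=C(1+\|g\|_{\rm Lip})$. By (2), the functions $t\mapsto\int\omega^h\varphi$ are equicontinuous for each smooth $\varphi$.

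Thus, along a sequence $h\to0$, $\omega^h$ converges in $C_w([0,T];L^4)$, $\omega_\Gamma^h$ converges weakly in $L^4(|g|)$, and $\mathcal C^h$ converges uniformly. The embedding $W^{1,4}\subset C(\overline\Omega)$ is compact, so $u^h(t)\to U[\omega(t),g(t),\mathcal C(t)]$ uniformly in space for a.e. $t$. By dominated convergence we can pass to the limit in (2).

The limit is a weak solution satisfying (4). It is unique by Theorem B. ∎

## 7. Proof of Theorem C

Place $\Omega$ in the upper half-plane, with the origin in the interior of the boundary segment. There are no circulations to prescribe.

We construct a sequence of *stages*. A stage receives either no vorticity or a tiny positive amount. It injects many thin stripes of vorticity, lets them drift with the boundary closed, and then applies a sorting flow. In the first case all the stripes are expelled. In the second case the tiny vortex has shifted them, and they all remain.

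### 7.1. A horseshoe made of potential flows

Write $z=(x,y)=x+iy$ and $e_2=(0,1)$. Let $B=\overline B(0,30)$ and
$$\mathcal H(x,y)=\big(y,\ 100(1-y^2)-x\big).$$

**Lemma 6.** *There are complex polynomials $P_1,\dots,P_J$ such that the following holds for all large $H$. Put*
$$W_j=\nabla^\perp\operatorname{Re}P_j\Big(\frac z{1-iz/(2H)}\Big).$$
*Flowing along $W_1,\dots,W_J$ in turn, each for unit time, keeps $B$ inside $\{y>-H\}$. The resulting area-preserving map $\Psi$ satisfies $|\Psi-\mathcal H|+|D\Psi-D\mathcal H|\le1/10$ on $B$.*

*Proof.* First consider the fields $\nabla^\perp\operatorname{Re}P(z)$. For $P=cz^2$, their time-one maps are all the symmetric positive definite matrices in $SL_2(\mathbb R)$. The group they generate is invariant under conjugation by rotations, so it is normal by polar decomposition. It is not central, so it is all of $SL_2(\mathbb R)$.

The map $\mathcal H$ is the rotation $(x,y)\mapsto(y,-x)$ followed by the time-one map of $\nabla^\perp(P(x))$, where $P(x)=100(x-x^3/3)$. Let $A_\lambda=\operatorname{diag}(\lambda,1/\lambda)$. Conjugating the flow of $\nabla^\perp\operatorname{Re}P(z/\lambda)$ by $A_\lambda$ gives the flow with stream function $\operatorname{Re}P(x+iy/\lambda^2)$. This function tends to $P(x)$ in $C^\infty_{\rm loc}$ as $\lambda\to\infty$.

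So a finite composition of time-one maps of such polynomial fields is within $1/20$ of $\mathcal H$ in $C^1(B)$. Fix one. Its trajectories from $B$ stay in a compact set. Since $z/(1-iz/(2H))\to z$ in $C^\infty_{\rm loc}$ as $H\to\infty$, the lemma follows. ∎

The only pole is at $-2iH$. On $\{y\ge-H\}$, each $W_j$ is therefore smooth, bounded, divergence free and curl free, with $|\nabla W_j|\le C_H(1+|z|)^{-3}$.

Let $\mathcal D=\{\xi:1\le\xi_2\le3,\ |\xi_1|\le\xi_2/2\}$. This set is convex and lies in $B(0,4)$.

**Lemma 7.** *For small $h>0$ there are an integer $1\le k\le\log(1/h)$ and a compact set $E_h\subset[-\frac32,\frac32]^2$ with $|E_h|\ge ch^{9/10}$ such that*
$$\Psi^k(E_h)\subset B(0,3)\cap\{y<-2\},\qquad\Psi^k(E_h+h\mathcal D)\subset B(0,3)\cap\{y>-2\}.$$
*For $0\le j<k$, the map $\Psi^j$ sends both sets into $(-2,2)^2$.*

*Proof.* For $s=\pm1$ let
$$R_s=\{|x|\le\tfrac32,\ \tfrac34\le sy\le\tfrac54\},\qquad R_s'=\{|x|<2,\ \tfrac12<sy<\tfrac32\}.$$
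Consider a curve in $\{|x|\le\frac32\}$ along which $y$ takes both values $\pm2$. For either $s$, it has a subarc in $R_s$ joining the two horizontal sides. The image of this subarc under $\Psi$ lies in $\{|x|\le\frac32\}$. At one end $y\ge\frac{700}{16}-2$, and at the other $y\le-\frac{900}{16}+2$. So the image is a curve of the same kind.

By induction, for every $x\in[-1,1]$ and all signs $s_0,\dots,s_{k-1}$, there is a point $z$ with abscissa $x$ such that
$$\Psi^j(z)\in R_{s_j}\quad(0\le j<k),\qquad\Psi^k(z)\in[-\tfrac32,\tfrac32]\times\{-2\}.$$
Let $Z$ be the compact set of all such points for which $\prod_j(-s_j)=1$.

On $R_s'$ we have $|D\Psi|\le2^{10}$. Hence, for $z\in Z$, the map $\Psi^j$ sends the disc $B_z=B(z,2^{-10k}/4)$ into $R'_{s_j}$ for $j<k$, and into $B(0,3)$ for $j=k$. In particular, points of $Z$ with different sign sequences are at least $2^{-10k}/4$ apart.

Let $\mathcal K=\{\xi\ne0:|\xi_1|\le\xi_2\}$. Since $D\mathcal H\,\xi=(\xi_2,-\xi_1-200y\xi_2)$, we have $D\Psi\,\mathcal K\subset-s\mathcal K$ on $R_s'$. Thus on $B_z$ the second coordinate of $\Psi^k$ increases strictly in every direction of $\mathcal K$.

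Take the largest $k$ with $20h\le2^{-10k}$, and put
$$E_h=\{z-te_2:\ z\in Z,\ h/4\le t\le h/2\}.$$
For such $t$ and for $\xi\in h\mathcal D$, we have $\xi-te_2\in\mathcal K$ and $|\xi-te_2|<4h$. This proves the inclusions.

Each vertical line with $|x|\le1$ meets $E_h$ in a set containing $2^{k-1}$ disjoint segments of length $h/4$. Since $2^k\ge\frac12(20h)^{-1/10}$, the bound on the area follows. ∎

### 7.2. An ideal stage

Denote physical points by $\mathbf x$. Let $\mathcal B=\{\omega:0\le\omega\le1\}$, with a metric inducing the weak $L^2(\Omega)$ topology. This space is compact, and so is
$$\mathcal P(r)=\Big\{\omega\in\mathcal B:\ \omega=0\text{ for }|\mathbf x|>r,\ \int_\Omega\omega\,d\mathbf x=r^4\Big\}.$$

At scale $r$ we use the coordinates $z=(-20,-H)+\mathbf x/r$, leaving time and vorticity unchanged. This preserves the Euler equations. The rescaled domain lies in $\{y>-H\}$, and it agrees with this half-plane in any fixed disc once $r$ is small.

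Let $K$ be its Biot–Savart kernel, and let $K_0(z,z')=(z-z')^\perp/(2\pi|z-z'|^2)$. By (11) and scaling, $|K|\le C_\Omega/|z-z'|$. The difference $K-K_0$ is harmonic in each variable. By the maximum principle on $B(0,H/2)$, it is at most $C_\Omega/H$ for $z,z'\in B(0,H/4)$. For large $H$, interior estimates then give $|\nabla_{z,z'}K|\le C|z-z'|^{-2}$ on $B\times B$.

Put $z_0=(-20,3)$. If $z\in[-2,2]^2$ and $|z'-z_0|\le2$, then $z-z'\in[16,24]\times[-7,7]$. So $\xi=60\pi K_0(z,z')$ satisfies $1.1\le\xi_2\le2$ and $|\xi_1|\le\frac7{16}\xi_2$. We now fix $H$ so large that Lemma 6 holds and, for all small $r$,
$$60\pi K(z,z')\in\mathcal D'\qquad(z\in[-2,2]^2,\ |z'-z_0|\le2),\tag{17}$$
where $\mathcal D'$ is a fixed compact convex subset of the interior of $\mathcal D$.

Set
$$\tau=r^{1/10},\qquad h=\frac{\tau r^2}{60\pi},$$
and take $k$ and $E_h$ from Lemma 7. Since $|E_h|\ge cr^{1.89}$, for small $r$ we can choose a compact set $E\subset E_h$ with $|E|=r^{1.9}$.

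When $g=0$, bounded vorticity is carried by a flow of area-preserving homeomorphisms, forward and backward in time [Y63, MP]. Let $S$ be the compact set such that $\mathbf 1_S$ evolves into $\mathbf 1_E$ in time $\tau$. A vorticity with values in $[0,1]$ and mass at most $1$ has velocity bounded independently of $r$. For small $r$, its particles therefore move by at most $1/4$ in time $\tau$. In particular, $S\subset[-\frac74,\frac74]^2$.

A *passive move* is linear transport, as in Lemma 1, for unit time along a constant field or one of the $W_j$. The ideal stage $\mathcal S_r^0:\mathcal B\to\mathcal B$ has three parts.

1. Move passively along $(H+3)e_2$, with entering value $\mathbf 1_S(z+(1-s)(H+3)e_2)$ at time $s\in[0,1]$.
2. Solve the Euler equations with $g=0$ for time $\tau$.
3. Repeat the following $k$ times, with entering value zero. Move along $W_1,\dots,W_J$, then along $-(H-2)e_2$, then along $(H-2)e_2$.

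On vorticity supported in $B$, one round of part 3 is transport by $\Psi$ followed by multiplication by $\mathbf 1_{\{y>-2\}}$. This follows from the method of characteristics and the uniqueness in Lemma 1.

**Lemma 8.** *For small $r$, $\mathcal S^0_r(0)=0$ and $\mathcal S_r^0(\mathcal P(r))\subset\mathcal P(r^{39/40})$.*

*Proof.* The state $0$ becomes $\mathbf 1_S$ in part 1 and $\mathbf 1_E$ in part 2. By Lemma 7 it becomes $0$ in part 3.

A state in $\mathcal P(r)$ becomes $\mathbf 1_S+\zeta$ in part 1. Here $0\le\zeta\le1$ is supported in $\overline B(z_0,1)$, and $\int\zeta\,dz=r^2$. Let $X^1_t$ and $X^2_t$ be the Euler flows in part 2 starting from $\mathbf 1_S$ and $\mathbf 1_S+\zeta$. Both keep $S$ in $[-2,2]^2$, and $X^2_t$ keeps $\operatorname{supp}\zeta$ in $B(z_0,3/2)$. For $a\in S$,
$$
\begin{aligned}
\partial_t(X^2_ta-X^1_ta)={}&\int K(X_t^2a,X_t^2a')\,\zeta(a')\,da'\\
&+\int_S\big[K(X_t^2a,X_t^2a')-K(X_t^1a,X_t^1a')\big]\,da'.
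\end{aligned}
$$
By (17), the first integral lies in $(h/\tau)\mathcal D'$.

Suppose that $\sup_S|X^2_t-X^1_t|\le4h$, and split the second integral into two parts.

- Where $|X_t^1a-X_t^1a'|\le16h$, we also have $|X^2_ta-X^2_ta'|\le24h$. By area preservation, both kernels integrate to $O(h)$ there.
- Elsewhere the integrand is at most $Ch|X_t^1a-X_t^1a'|^{-2}$.

The second integral is therefore $O(h\log(1/h))$. This is $o(h/\tau)$ as $r\to0$. So the derivative lies in $(h/\tau)\mathcal D$ as long as the assumed bound holds. Since $\mathcal D$ is a compact convex subset of $B(0,4)$, a continuity argument shows that the bound holds up to time $\tau$, and that
$$X^2_\tau a-X^1_\tau a\in h\mathcal D\qquad(a\in S).$$

Thus $X^2_\tau S\subset E+h\mathcal D$. By Lemma 7, this whole set survives part 3 and ends in $B(0,3)$.

The vorticity coming from $\zeta$ is removed in the first round. Indeed, on $B(z_0,3/2)$ the second coordinate of $\Psi$ is at most $-125+22<-2$.

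In physical variables, the final vorticity has mass $r^2|E|=(r^{39/40})^4$. It is supported in $|\mathbf x|\le(H+23)r\le r^{39/40}$. ∎

### 7.3. Replacing passive moves by Euler flows

Let $V$ be the field of a passive move, in physical variables. For $\sigma>0$, replace the move by the solution of (1) over a time $\sigma$, with $g=\sigma^{-1}V\cdot n$ and with the entering value read at time $t/\sigma$. By Theorem A and Lemma 1, this defines a stage $\mathcal S^\sigma_r:\mathcal B\to\mathcal B$. Its boundary data do not depend on the incoming state.

For fixed $r$,
$$\sigma_j\to0,\quad\omega_j\to\omega\text{ in }\mathcal B\qquad\Longrightarrow\qquad\mathcal S_r^{\sigma_j}(\omega_j)\to\mathcal S_r^0(\omega)\text{ in }\mathcal B.\tag{18}$$
It suffices to check this for each of the finitely many pieces of the stage. As $V$ is divergence free and curl free, the velocity during an accelerated move is $V+\sigma U[\omega,0]$ in the time variable $t/\sigma$. It tends uniformly to $V$ and has the same normal trace. The compactness argument of Section 6 and the uniqueness in Lemma 1 identify the limit with the passive move. For part 2, use the same compactness and the uniqueness in Theorem A.

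Take $r_0$ small and let $r_n=r_0^{(40/39)^n}$. Let $\gamma_0>0$ be one third of the distance from $0$ to $\mathcal P(r_0)$. By Lemma 8, (18) and compactness, we can choose $\gamma_n,\sigma_n>0$ recursively for $n\ge1$ so that the stage $\mathcal S^{\sigma_n}_{r_n}$:

- lasts at most $2r_n^{1/10}$;
- maps the $\gamma_n$-neighbourhood of $0$ into the $\gamma_{n-1}$-neighbourhood of $0$;
- maps the $\gamma_n$-neighbourhood of $\mathcal P(r_n)$ into the $\gamma_{n-1}$-neighbourhood of $\mathcal P(r_{n-1})$.

Let $t_n$ be the total duration of the stages with index greater than $n$. Then $t_n\downarrow0$. Put $T=t_0$ and run stage $n$ on $[t_n,t_{n-1}]$. This defines $g$ and $\omega_{\rm in}$ on $\Sigma$.

### 7.4. Size of the data and conclusion

Let $\lambda_n=\log(1/r_n)$, which is a geometric sequence. Stage $n$ contains at most $C\lambda_n$ moves. By the decay of $\nabla W_j$, the field $V$ of each move satisfies
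$$\|V\|_\infty\le Cr_n,\qquad\|V\|_{C^\alpha}\le Cr_n^{1-\alpha},\qquad\|V\|_{W^{1,p}}\le Cr_n^{2/p}\quad(p\ge2),$$
with $C$ independent of $n$ and $p$. Accelerating a move does not change the time integrals of these norms. Summing over $n$ proves (a) for small $r_0$, and shows that $V[g]\in L^1_tH^1$.

Now suppose that $\Theta$ violates (3), which means that $\sum_{j\ge1}1/\Theta(2^j)<\infty$. Splitting the range of $p$ into the intervals $[2^j,2^{j+1}]$ gives
$$
\int_0^T\sup_{p\ge2}\frac{\|V[g(t)]\|_{W^{1,p}}}{p\,\Theta(p)}\,dt
\le C\sum_{j\ge1}\frac1{\Theta(2^j)}\sum_n2^{-j}\lambda_n\,e^{-2^{-j}\lambda_n}<\infty .
$$
Here the inner sum is bounded uniformly in $j$ because $(\lambda_n)$ is geometric. By (16), every velocity $u=V[g]+U[\omega,0]$ with $0\le\omega\le1$ therefore satisfies (4). This gives (b).

It remains to construct the two solutions. For each $N$, solve (1) on $[t_N,T]$ twice, starting from $0$ and from an element of $\mathcal P(r_N)$. At time $T$, the first solution is within $\gamma_0$ of $0$ and the second is within $\gamma_0$ of $\mathcal P(r_0)$. So they are at least $\gamma_0$ apart.

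By the compactness argument of Section 6 and a diagonal extraction, both sequences converge on every $[t_n,T]$ to solutions $\omega^1,\omega^2$. These solutions and their boundary values lie in $[0,1]$, and $\omega^1(T)\ne\omega^2(T)$.

Taking $\phi=1$ in (2) before passing to the limit gives
$$0\le\int_\Omega\omega^i(t)\le\int_0^t\!\!\int_\Gamma g_- .$$
Hence $\omega^i(t)\to0$ in $L^2$ as $t\to0$. Since $u^i\in L^1(0,T;H^1)$ and $g\in L^1(\Sigma)$, identity (2) extends to $a=0$. Both limits are therefore weak solutions on $[0,T]$ with $\omega_0=0$ and the same $g$ and $\omega_{\rm in}$. ∎
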